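# The α-cosine transform on Grassmannians from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alesker, Gourevitch and Sahi proved that, for all but finitely many α, the α-cosine transform on a real Grassmannian is the (α+2)-cosine transform followed by an explicit combination of squares of Pfaffians. We prove this, with the same operator and the same exceptional set, by differentiating the kernel. The computation uses only the product rule, Laplace expansion, and the identities of Vandermonde and Cauchy–Binet. A separate final section gives short proofs of their two companion theorems.

## 1. The theorem and its earlier proofs

Let $1\le i\le n-1$ and $r=\min(i,n-i)$. For $E,F\in Gr_i(\mathbb R^n)$, let $|\cos(E,F)|$ be the factor by which the orthogonal projection $E\to F$ multiplies volume. For $\operatorname{Re}\alpha>0$ and smooth $f$, put
$$T_\alpha f(E)=\int|\cos(E,F)|^\alpha f(F)\,dF .$$
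All integrals over families of subspaces use invariant probability measures. Passing to orthogonal complements commutes with $O(n)$ and preserves $|\cos|$. We therefore take $i=r$ and write $G=Gr_r(\mathbb R^n)$.

The family $T_\alpha$ continues meromorphically to $\mathbb C$, as we reprove below. Its first nonzero Laurent coefficient at $\alpha$ is denoted by $S_\alpha$.

Let $X_{ab}$ be the vector field generated by the infinitesimal rotation $e_ae_b^T-e_be_a^T$. For a list $I=(i_1,\dots,i_{2k})$ of distinct indices, put
$$P_I=\frac1{2^kk!}\sum_{\sigma\in \mathfrak S_{2k}}\operatorname{sgn}(\sigma)\,X_{i_{\sigma(1)}i_{\sigma(2)}}\cdots X_{i_{\sigma(2k-1)}i_{\sigma(2k)}},\qquad P_\emptyset=1 .$$
This Pfaffian is alternating in $I$, so $P_I^2$ depends only on the underlying set. Define
$$W_k=\sum_{I\subset\{1,\dots,n\},\ |I|=2k}P_I^2,\qquad D_\alpha=\sum_{k=0}^r\Big(\prod_{j=k+1}^r(\alpha+1+j)(\alpha+n+1-j)\Big)W_k .$$
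In the notation of [AGS, Theorem 6.9], $W_k=(-1)^kV_k$ and $D_\alpha=4^r\hat{\mathcal D}_{\alpha/2}$. Write $(s)_k=s(s+1)\cdots(s+k-1)$ and
$$\beta(\alpha)=(\alpha+1)_r\,(\alpha+2)_r .$$

**Theorem 1** ([AGS, Theorems 1.3 and 6.9], with the constants made explicit). *The operator $D_\alpha$ is $O(n)$-invariant, and*
$$D_\alpha T_{\alpha+2}=\beta(\alpha)\,T_\alpha\tag{1}$$
*as meromorphic families. If $\alpha\notin\{-2,-3,\dots,-r-1\}$, then*
$$S_\alpha=c_\alpha\,D_\alpha S_{\alpha+2},$$
*where $c_\alpha=1/\beta(\alpha)$ for $\alpha\ne-1$, and $c_{-1}=1/((r-1)!\,r!)$.*

### Earlier proofs

The proof in [AGS] is spectral. It uses:

- the decomposition of $L^2(G)$ under $O(n)$;
- the eigenvalues of $T_\alpha$, which Zhang [Z] derived from a Bernstein–Sato formula for Cherednik operators (see also [OP]);
- a Harish-Chandra isomorphism for the disconnected group $O(n)$, proved in a long appendix;
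- Kakehi's formula [K] for the eigenvalues of $V_k$, extended to $k=n/2$;
- a comparison of pole orders in six cases.

The simplest later treatment I know is Rubin's [R]. He obtains an order-lowering operator by extending functions homogeneously to $n\times r$ matrices and applying the Cayley–Laplace operator $\det(\partial^T\partial)$. His tools are Fourier analysis and zeta integrals on matrix space, and he also treats subspaces of unequal dimensions. To reach the intrinsic Pfaffian formula of Theorem 1 by that route, one must still identify his operator with $D_\alpha$. This requires a Capelli-type identity or a comparison of spectra. The spectra of the Cayley–Laplace type operators are computed in [S, SZ].

### What is new

The contribution is the proof in §§2–3, which uses none of these results. It rests on two observations.

1. The effect of $P_I^2$ on a power of a minor can be computed by using one elementary lemma twice, the second time also on a different minor. The answer is a combination of squares of minors, and the coefficients of $D_\alpha$ give all these squares the same weight.
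2. Pole orders need not be computed. Identity (1) passes from $\alpha+2$ to $\alpha$, and multiplication by $\cos^2$ passes back.

Lemma 2 below is a form of Cayley's identity (see [CSS]). Formula (2) is the known coproduct rule for Pfaffians (see [AG]). The invariance of $W_k$ is in [IU]. All three are proved here. Continuation by a functional equation is Bernstein's idea [B].

## 2. Differentiating a power of a minor

The fields $X_{ab}$ and $X_{cd}$ commute when their index pairs are disjoint. Thus $P_I$ is the usual signed sum over the perfect matchings of $I$, and the factors of each term may be applied in any order. The product rule gives
$$P_I(fg)=\sum_{I=I'\sqcup I''}\varepsilon(I',I'')\,(P_{I'}f)\,(P_{I''}g).\tag{2}$$
Here $I'$ runs over the subsets of even size, and $I'$ and $I''$ are each listed in any order. The sign $\varepsilon$ is that of the permutation taking $I$ to $(I',I'')$. Indeed, choosing a matching of $I$ and the pairs that act on $f$ is the same as choosing $I'$, a matching of $I'$ and a matching of $I''$.

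In this section the fields act on functions of a real $n\times r$ matrix $x$ with rows $x_1,\dots,x_n$:
$$X_{ab}\,x_a=x_b,\qquad X_{ab}\,x_b=-x_a,\qquad X_{ab}\,x_c=0\quad(c\ne a,b).$$

Fix any list $J$ of $r$ distinct indices, and let $p$ be the determinant of the corresponding rows. Call $I$ *balanced* if exactly half of its entries lie in $J$. Given lists of distinct indices $A=(a_1,\dots,a_k)$ in $J$ and $B=(b_1,\dots,b_k)$ outside $J$, put
$$P_{A,B}=P_{(a_1,b_1,\dots,a_k,b_k)} .$$
Let $p_{A,B}$ be the minor obtained from $p$ by replacing each row $x_{a_\nu}$ by $x_{b_\nu}$. Both $P_{A,B}$ and $p_{A,B}$ are alternating in $A$ and in $B$. We work on the open set $\{p>0\}$, with any $s\in\mathbb C$.

**Lemma 2.** *If $I$ is not balanced, then $P_Ip^s=0$. Moreover,*
$$P_{A,B}\,p^s=(s)_k\,p^{s-1}p_{A,B}.\tag{3}$$
*In particular, $P_{A,B}\,p=k!\,p_{A,B}$ on the whole matrix space.*

*Proof.* We have $X_{uv}p=0$ if $u,v$ are both in $J$ or both outside $J$. Every matching of an unbalanced list contains such a pair, and we may apply that factor first. This proves the first claim.

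We prove (3) by induction, the case $k=0$ being trivial. Let $\hat A$ be $A$ without $a_1$, and let $\hat B_\nu$ be $B$ without $b_\nu$. Group the matchings by the partner of $a_1$. Only partners in $B$ contribute, so
$$P_{A,B}\,p^s=\sum_{\nu=1}^k(-1)^{\nu-1}X_{a_1b_\nu}P_{\hat A,\hat B_\nu}\,p^s=(s)_{k-1}\sum_{\nu=1}^k(-1)^{\nu-1}X_{a_1b_\nu}\big(p^{s-1}p_{\hat A,\hat B_\nu}\big).$$
Now $X_{a_1b_\nu}p=p_{a_1,b_\nu}$ and $(-1)^{\nu-1}X_{a_1b_\nu}p_{\hat A,\hat B_\nu}=p_{A,B}$. Also
$$\sum_{\nu=1}^k(-1)^{\nu-1}p_{a_1,b_\nu}\,p_{\hat A,\hat B_\nu}=p\,p_{A,B}.$$
To see this, write $x_b=\sum_{a\in J}z_{ba}x_a$. Then $p_{A,B}=p\det(z_{ba})_{b\in B,a\in A}$, and the displayed relation is the Laplace expansion of this determinant along the column $a_1$. Hence
$$P_{A,B}\,p^s=(s)_{k-1}\big((s-1)+k\big)\,p^{s-1}p_{A,B},$$
which is (3). For $s=1$ both sides are polynomials, so they agree everywhere. ∎

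**Lemma 3.** *With the inner sum taken over subsets,*
$$P_{A,B}^2\,p^s=(s)_k\,p^{s-2}\sum_{j=0}^k(-1)^{k-j}(k-j)!\,(s-1)_j\sum_{\substack{A'\subset A,\ B'\subset B\\|A'|=|B'|=j}}p_{A',B'}^2 .$$

*Proof.* By (3), the left side is $(s)_kP_{A,B}(p^{s-1}\cdot p_{A,B})$. Expand it by (2). By Lemma 2, only balanced sets $I'=A'\cup B'$ contribute.

Fix one such set, with $|A'|=|B'|=j$. Reordering $A$ or $B$ changes $\varepsilon$ and $p_{A,B}$ by the same sign, so it does not change the corresponding term. We may therefore assume that $A=(A',A'')$ and $B=(B',B'')$. The term is then
$$\big(P_{A',B'}\,p^{s-1}\big)\,\big(P_{A'',B''}\,p_{A,B}\big).$$
By (3), the first factor is $(s-1)_j\,p^{s-2}p_{A',B'}$.

The minor $p_{A,B}$ contains the rows indexed by $B''$ and none of those indexed by $A''$. Also $P_{A'',B''}=(-1)^{k-j}P_{B'',A''}$. So Lemma 2, applied with $s=1$ to this minor in place of $p$, shows that the second factor is $(-1)^{k-j}(k-j)!\,p_{A',B'}$. ∎

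**Proposition 4.** $\;D_\alpha\,p^{\alpha+2}=\beta(\alpha)\,\det(x^Tx)\,p^{\alpha}$.

*Proof.* Put $s=\alpha+2$, and let $N_j=\sum_{|A|=|B|=j}p_{A,B}^2$, summed over sets $A\subset J$ and $B$ disjoint from $J$. The square of each maximal minor of $x$ occurs exactly once in $N_0+\dots+N_r$. By Cauchy–Binet, this sum is $\det(x^Tx)$.

A pair $(A',B')$ of size $j$ lies in $\binom{r-j}{k-j}\binom{n-r-j}{k-j}$ pairs $(A,B)$ of size $k$. Since $(-1)^l\,l!\binom ml=(-m)_l$, Lemmas 2 and 3 give
$$W_k\,p^s=(s)_k\,p^{s-2}\sum_{j=0}^k\binom{r-j}{k-j}(j+r-n)_{k-j}\,(s-1)_j\,N_j .$$
The coefficient of $W_k$ in $D_\alpha$ is $(s+k)_{r-k}\,(s+n-r-1)_{r-k}$, and $(s)_k(s+k)_{r-k}=(s)_r$. Therefore
$$D_\alpha p^s=(s)_r\,p^{s-2}\sum_{j=0}^r(s-1)_jN_j\sum_{k=j}^r\binom{r-j}{k-j}(j+r-n)_{k-j}\,(s+n-r-1)_{r-k}.$$
Vandermonde's identity $\sum_l\binom ml(u)_l(v)_{m-l}=(u+v)_m$ shows that the inner sum is $(s-1+j)_{r-j}$. So every $N_j$ has the same coefficient $(s)_r(s-1)_r\,p^{s-2}=\beta(\alpha)p^\alpha$. ∎

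## 3. Proof of Theorem 1

**Invariance.** The linear map $e_a\wedge e_b\mapsto X_{ab}$ is $O(n)$-equivariant. Hence so is the linear map $e_{i_1}\wedge\dots\wedge e_{i_{2k}}\mapsto P_I$ on $\Lambda^{2k}\mathbb R^n$. The sum of the squares of the images of an orthonormal basis does not depend on the basis. Thus $W_k$ and $D_\alpha$ are invariant.

**Identity (1).** Take $J=(1,\dots,r)$ and $F_0=\operatorname{span}(e_1,\dots,e_r)$. Restrict Proposition 4 to the manifold $x^Tx=1$, to which the fields $X_{ab}$ are tangent. There $|p(x)|=|\cos(E,F_0)|$, where $E$ is the column space of $x$. If this cosine is nonzero, $E$ has an orthonormal frame $x$ with $p(x)>0$. So, with $D_\alpha$ acting on the variable $E$,
$$D_\alpha|\cos(E,F)|^{\alpha+2}=\beta(\alpha)\,|\cos(E,F)|^{\alpha}\tag{4}$$
wherever the cosine is nonzero. This holds first for $F=F_0$, and then for all $F$ by invariance.

Locally, $|\cos|$ is the absolute value of a smooth function. For $\operatorname{Re}\alpha>2r$, the function $|\cos|^{\alpha+2}$ is therefore of class $C^{2r}$, and (4) holds everywhere by continuity. Differentiation under the integral sign gives (1) for these $\alpha$.

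The formula $T_\alpha f(gF_0)=\int|\cos(F_0,F)|^\alpha f(gF)\,dF$, for $g\in O(n)$, shows that $T_\alpha$ is a holomorphic family of continuous operators on $C^\infty(G)$ for $\operatorname{Re}\alpha>0$. Iterating $T_\alpha=\beta(\alpha)^{-1}D_\alpha T_{\alpha+2}$ continues it meromorphically to $\mathbb C$, and (1) persists.

**Leading coefficients.** The function $q_E=|\cos(E,\cdot)|^2$ is smooth, and
$$T_{\alpha+2}f(E)=T_\alpha(q_Ef)(E).\tag{5}$$
This is clear for $\operatorname{Re}\alpha>0$, and it persists under continuation.

The zeros of $\beta$ are $-1,-2,\dots,-r-1$. Suppose first that $\beta(\alpha_0)\ne0$, and write
$$T_{\alpha+2}=(\alpha-\alpha_0)^m\big(S_{\alpha_0+2}+O(\alpha-\alpha_0)\big).$$
By (1), $(\alpha-\alpha_0)^{-m}T_\alpha$ is holomorphic at $\alpha_0$, with value $U=\beta(\alpha_0)^{-1}D_{\alpha_0}S_{\alpha_0+2}$. By (5), $U(q_Ef)(E)=S_{\alpha_0+2}f(E)$ for all $f$ and $E$. Hence $U\ne0$, and so $U=S_{\alpha_0}$.

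It remains to treat $\alpha_0=-1$. This zero of $\beta$ is simple, with $\beta'(-1)=(r-1)!\,r!$, and $S_1=T_1$. By (1), $(\alpha+1)T_\alpha$ is holomorphic at $-1$, with value $D_{-1}T_1/\beta'(-1)$. This operator is nonzero, because $T_11$ is a positive constant and $D_{-1}1=\prod_{j=1}^rj(n-j)\neq0$. So it equals $S_{-1}$. ∎

## 4. Complement: the exceptional values and the support

Theorem 1 is now proved. This section recovers the other two results announced in [AGS] (Theorems 1.6 and 1.8 there), and shows that the exceptional set in Theorem 1 cannot be reduced. The method here is the classical one of zeta integrals, and I claim no novelty for it. The cutoff used for part (c) is taken from [R]; see also [CO].

Put $\gamma_l(\alpha)=\prod_{j=1}^l\Gamma\big(\frac{\alpha+j}2\big)$ and $\tilde T_\alpha=T_\alpha/\gamma_r(\alpha)$.

**Theorem 5.**

**(a)** *The family $\tilde T_\alpha$ is entire and never zero, so $S_\alpha$ is a nonzero multiple of $\tilde T_\alpha$. For $\alpha\in\{-2,\dots,-r-1\}$ one has $D_\alpha S_{\alpha+2}=0$.*

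**(b)** *The support of the distributional kernel of $S_\alpha$ is $\{(E,F):\dim(F\cap E^\perp)\ge\ell(\alpha)\}$, where*
$$\ell(\alpha)=\begin{cases}0,&\alpha\notin\{-1,-2,\dots\},\\ |\alpha|,&\alpha\in\{-1,\dots,-r+1\},\\ r,&\alpha\in-r-2\mathbb Z_{\ge0},\\ r-1,&\alpha\in-r-1-2\mathbb Z_{\ge0}.\end{cases}$$

**(c)** *For $1\le m\le r$ there is a constant $c\ne0$ such that*
$$S_{-m}f(E)=c\int_{\substack{M\supset E^\perp\\ \dim M=n-m}}\int_{F\subset M}f(F)\,dF\,dM=c\int_{\substack{L\subset E^\perp\\ \dim L=m}}\int_{F\supset L}f(F)\,dF\,dL .$$

Viewed as functions of $E^\perp$, the expressions in (c) are compositions of two Radon transforms, through $Gr_{n-m}$ and $Gr_m$ respectively. For $m=r$ both reduce to the Radon transform from $Gr_r$ to $Gr_{n-r}$. Taking orthogonal complements preserves $\dim(F\cap E^\perp)$ and exchanges the two expressions, so the theorem also covers $i=n-r$.

*Proof.* **The local model.** On real $l\times l$ matrices, put $Z^l_\alpha=|\det Y|^\alpha\,dY/\gamma_l(\alpha)$. For $l=0$ this is a unit point mass. We use two textbook facts.

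- Write $Y=kt$ with $k\in O(l)$ and $t$ upper triangular. Then $dY=C\prod_j|t_{jj}|^{l-j}\,dt\,dk$ with $C>0$ [M, §2.1].
- On $\mathbb R$, $h_\lambda(t)=|t|^\lambda/\Gamma(\frac{\lambda+1}2)$ is an entire family of tempered distributions, and $\langle h_\lambda,e^{-t^2}\rangle=1$ [GS, Ch. I, §3].

They give
$$\langle Z^l_\alpha,\phi\rangle=C\int_{O(l)}\int\phi(kt)\prod_{j=1}^lh_{\alpha+l-j}(t_{jj})\,dt\,dk.\tag{6}$$
So $Z^l_\alpha$ is entire. It is never zero, since its value on $e^{-\operatorname{tr}Y^TY}$ is a positive constant. It is homogeneous of degree $l\alpha$, so its support is a nonempty closed cone and contains $0$.

**Parts (a) and (b).** Fix $E$ and $F_1$ in $G$, and let $l=\dim(F_1\cap E^\perp)$. Choose a basis $v_1,\dots,v_n$ of $\mathbb R^n$ with
$$F_1=\operatorname{span}(v_1,\dots,v_r),\qquad E^\perp=\operatorname{span}(v_1,\dots,v_l,v_{r+l+1},\dots,v_n).$$
Use the chart at $F_1$ in which $F$ is spanned by the vectors $v_a+\sum_{b>r}z_{ba}v_b$ for $a\le r$. Consider their images in $\mathbb R^n/E^\perp$, which has basis $v_{l+1},\dots,v_{r+l}$. The determinant of these images is $\pm\det Y$, where $Y=(z_{ba})_{r<b\le r+l,\ a\le l}$. Hence $|\cos(E,F)|=u\,|\det Y|$ with $u$ smooth and positive.

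In this chart, the distribution $f\mapsto\tilde T_\alpha f(E)$ therefore equals
$$\Big(\prod_{j=l+1}^r\Gamma\big(\tfrac{\alpha+j}2\big)^{-1}\Big)\,u^\alpha\,w\;Z^l_\alpha(Y)\otimes dz',\tag{7}$$
where $z'$ denotes the remaining coordinates and $w$ is smooth and positive.

Expression (7) is entire. Its support contains $F_1$ exactly when the product in front is nonzero. For $l=r$ the product is empty, so $\tilde T_\alpha\ne0$. In general, the product is nonzero exactly when no $j$ with $l<j\le r$ has $\alpha+j\in-2\mathbb Z_{\ge0}$. This condition is $l\ge\ell(\alpha)$. It defines a closed set of pairs $(E,F_1)$, which proves (b).

Since $\gamma_r(\alpha+2)=2^{-r}(\alpha+1)_r\gamma_r(\alpha)$, identity (1) becomes
$$D_\alpha\tilde T_{\alpha+2}=2^r(\alpha+2)_r\,\tilde T_\alpha .$$
The right side vanishes at $\alpha=-2,\dots,-r-1$. This completes (a).

**Part (c).** Apply (b) and (7) to $Gr_m(\mathbb R^{2m})$, with $\alpha=-m$ and $l=m$. They show that $Z^m_{-m}$ is supported at $0$. It is homogeneous of degree $-m^2$, so it is a nonzero multiple of $\delta_0$.

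Below, $C$ denotes nonzero constants. We have
$$\langle Z^r_\alpha,\phi\rangle=C\int_{O(r)}\Big\langle Z^{r-m}_{\alpha+m}(Y_1)\otimes dY_2\otimes Z^m_\alpha(Y_3),\ \phi\Big(k\begin{pmatrix}Y_1&Y_2\\0&Y_3\end{pmatrix}\Big)\Big\rangle\,dk .$$
Indeed, inserting (6) for $Y_1$ and $Y_3$ and absorbing their orthogonal factors into $k$ and $Y_2$ gives (6) for $l=r$. At $\alpha=-m$ the first factor is a multiple of Lebesgue measure and the third is a multiple of $\delta_0$. So
$$\langle Z^r_{-m},\phi\rangle=C\int_{O(r)}\int_{\mathbb R^{(r-m)\times r}}\phi\Big(k\begin{pmatrix}y\\0\end{pmatrix}\Big)\,dy\,dk.\tag{8}$$

By invariance, take $E=\operatorname{span}(e_1,\dots,e_r)$. Choose a nonzero smooth function $\psi\ge0$ with compact support in the positive definite $r\times r$ matrices. Then $\Phi(x)=\psi(x^Tx)f(\operatorname{span}x)$ is a test function on $n\times r$ matrices.

Let $Y$ be the top $r\times r$ block of $x$ and $Y'$ the rest. Then $|\det Y|=\det(x^Tx)^{1/2}\,|\cos(E,\operatorname{span}x)|$. By uniqueness of the invariant measure on $G$, followed by analytic continuation,
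$$\langle Z^r_\alpha(Y)\otimes dY',\Phi\rangle=\tilde T_\alpha f(E)\int\psi(x^Tx)\det(x^Tx)^{\alpha/2}\,dx .$$

Put $\alpha=-m$. The last integral is positive. By (8), the left side is a constant times the average, over all $M\supset E^\perp$ of dimension $n-m$, of the integral of $\Phi$ over the matrices with columns in $M$. By $O(M)$-invariance, that integral is a constant independent of $M$ times $\int_{F\subset M}f$. This proves the first formula in (c).

With $L=M^\perp$, the first formula says that
$$\int_G g\,S_{-m}f=c\int_{Gr_m}\Big(\int_{E\supset L}g\Big)\Big(\int_{F\subset L^\perp}f\Big)\,dL .$$
The left side is symmetric in $f$ and $g$, because $|\cos(E,F)|$ is symmetric. Exchanging $f$ and $g$ gives the second formula. ∎
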